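\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\mC}{\mathsf C}
\newcommand{\mh}{\mathsf h}
\newcommand{\mP}{\mathsf P}
\renewcommand{\arraystretch}{1.3}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the One-Bit Capacity Gap for the Full-Duplex Cellular Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Shen, Farsani, and Yu: in the scalar Gaussian full-duplex cellular network with uplink, downlink, and device-to-device messages, one of two rate-splitting schemes comes within one bit of the capacity region. We derive a converse that reads a power allocation off an arbitrary reliable code. Under this allocation, each constraint of either scheme that involves the uplink user is a constraint of the converse lowered by a single term, and for the appropriate scheme this term is at most one bit. The case-by-case comparison of inner and outer bounds in the original proof is thereby removed. The converse needs only Fano's inequality and linear prediction. The argument also covers rates below one bit, which the original comparison leaves out, and shows that the loss is at most one bit per transmitter, hence at most two bits in the sum rate.
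\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ full-duplex} (FD) base-station (BS) can listen to an uplink user while it serves a downlink user in the same band. The link between the two users then carries interference, but it can also carry a device-to-device (D2D) message, and the BS can help with both by relaying. Since this network contains the Gaussian relay channel, one looks for an approximation of its capacity region that is uniform over the channel gains.

Such an approximation is the main result of Shen, Farsani, and Yu \cite[Theorem 6]{SFY}; see also \cite{SFYisit}. It states that splitting the D2D message is within one bit of optimal if the cross link is at least as strong as the uplink, and that splitting the uplink message is within one bit of optimal otherwise. The proof in \cite{SFY} develops inner and outer bounds for the discrete memoryless model, specializes them to the Gaussian model, and compares them. Some of this machinery, such as Marton's coding and the auxiliary variables of the outer bound, can simply be dropped if only the gap is wanted. The comparison cannot. It treats four ranges of channel parameters and estimates the differences between the two bounds one constraint at a time.

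This paper shows that these estimates are unnecessary if the converse is allowed to choose the power allocation. The main idea is to let one number $c$ play two roles. In the converse, $c$ bounds the mean squared error with which the uplink signal can be estimated from either channel output. In the coding scheme, $c$ is the power of the private layer. The two bounds then consist of the same terms, apart from the cost of treating the private layer as noise at the weaker receiver.

The network is the relay channel with private messages of \cite{TN}, and it extends the partially cooperative relay broadcast channel of \cite{LV,LK}. One-bit results preceding \cite{SFY} include \cite{ADT} for the relay channel and \cite{BS} for the FD network without a D2D message. Our method borrows from work on the interference channel. Keeping the private signal at the noise level is due to \cite{ETW}, and writing the outer bound as a shift of the inner bound is due to \cite{TT}. The work \cite{KV} takes the private covariance in the form of an estimation error covariance, and it lets the scheme depend on the target rates. A covariance of this form also appears in \cite[Section V]{SFY} for the vector channel without D2D. In contrast to the interference channel, the two transmitters here can be correlated. We handle this with an all-or-nothing rule: the BS spends its whole power either on its own message or on coherent transmission with the uplink user.

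\begin{table}[t]
\centering
\caption{Results and Their Counterparts in \cite{SFY}}
\label{tab:results}
\begin{tabular}{|c||c|c|c|}
\hline
 & Achievability & Converse & One-Bit Gap\\
\hline\hline
This paper & Proposition \ref{prop:inner} & Proposition \ref{prop:outer} & Theorem \ref{thm:main}, Corollary \ref{cor:nod2d}\\
\hline
\cite{SFY} & Theorem 3, Corollaries 1--2, Propositions 3--4 & Theorems 2, 4, Propositions 5--6, Corollary 3 & Theorems 6--7\\
\hline
\end{tabular}
\end{table}

Table \ref{tab:results} matches our statements with those of \cite{SFY}, none of which is assumed. The proof has three parts:
\begin{itemize}
\item \emph{Achievability:} The two schemes are those of \cite{SFY}. For completeness we analyze them together and directly on the Gaussian channel, with an explicit rate split in place of Fourier-Motzkin elimination.
\item \emph{Converse:} We bound any achievable rate triple in terms of a power allocation of these schemes. This is the new step.
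\item \emph{Constant Gap:} The theorem follows by inspection, in the stronger form that the two messages of the uplink user lose only one bit between them.
\end{itemize}

\emph{Notation:} We write $\mC(x)=\log_2(1+x)$ and $(x)^+=\max\{x,0\}$. The average power of a random sequence $F=(F_1,\ldots,F_N)$ is $\mP(F)=\frac1N\sum_{n}\mathbb E|F_n|^2$. Note that $\mP(F+G)\le 2\mP(F)+2\mP(G)$ and $\mC(2x)\le\mC(x)+1$.

Section \ref{sec:model} sets up the model, Section \ref{sec:proof} contains the proof, and Section \ref{sec:conclusion} concludes.

\section{Full-Duplex Cellular Network Model}
\label{sec:model}

Nodes 1, 2, and 3 are the uplink user, the BS, and the downlink user. Let $g_{ji}\in\mathbb C$ be the gain from node $i$ to node $j$, let $P_1,P_2>0$ be the power limits, and let $\sigma^2$ be the noise power. Put
\begin{equation}
S=\frac{|g_{21}|^2P_1}{\sigma^2},\qquad
T=\frac{|g_{31}|^2P_1}{\sigma^2},\qquad
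D=\frac{|g_{32}|^2P_2}{\sigma^2}.
\end{equation}
After scaling and rotating the inputs and outputs, the channel at time $n=1,\ldots,N$ becomes
\begin{align}
Y_{2n}&=\sqrt S X_{1n}+Z_{2n},\\
Y_{3n}&=\sqrt T X_{1n}+\sqrt D X_{2n}+Z_{3n},
\end{align}
where all the $Z_{jn}$ are independent $\mathcal{CN}(0,1)$ variables and $\sum_n|X_{in}|^2\le N$. A signal written without a time index stands for the whole sequence.

The messages $M=(M_1,M_2,M_3)$ are independent and uniform. The uplink message $M_1$ goes from node 1 to node 2, the downlink message $M_2$ from node 2 to node 3, and the D2D message $M_3$ from node 1 to node 3. Thus $X_1$ is a function of $(M_1,M_3)$, and $X_{2n}$ is a function of $M_2$ and the past outputs $Y_2^{n-1}$. Node 2 decodes $M_1$ from $(Y_2,M_2)$, and node 3 decodes $(M_2,M_3)$ from $Y_3$. A triple $(R_1,R_2,R_3)$ is achievable if it is the limit of the rates of a sequence of codes whose error probability vanishes as $N\to\infty$. The achievable triples form a closed set $\mathcal C$, the capacity region.

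\section{Scalar Gaussian Channel}
\label{sec:proof}

A \emph{power allocation} is a tuple $(a,b,c,d,e)$ of nonnegative numbers with $a+b+c=1$ and $d+e=1$. For any allocation we abbreviate
\begin{equation}
p=b+c=1-a,\qquad \Gamma=\mC\big(T+D+2\sqrt{adTD}\big).
\end{equation}

\subsection{Achievability}

The \emph{D2D rate splitting} region $\mathcal R_{\rm D2D}$ consists of the nonnegative triples that satisfy, for some power allocation,
\begin{subequations}
\label{A}
\begin{align}
R_2&\le \mC(eD),\label{A:2}\\
R_1&\le \mC(pS)-\mC(cS),\label{A:1}\\
R_1+R_3&\le \mC(pS)+\mC(cT)-\mC(cS),\label{A:13}\\
R_1+R_2+R_3&\le \Gamma,\label{A:s1}\\
R_1+R_2+R_3&\le \mC(pS)+\mC(cT+eD)-\mC(cS).\label{A:s2}
\end{align}
\end{subequations}
The \emph{uplink rate splitting} region $\mathcal R_{\rm UL}$ is defined in the same way by
\begin{subequations}
\label{B}
\begin{align}
R_2&\le \mC\big(eD/(1+cT)\big),\label{B:2}\\
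R_1+R_3&\le \mC(pS),\label{B:13}\\
R_2+R_3&\le \Gamma-\mC(cT),\label{B:23}\\
R_1+R_2+R_3&\le \Gamma+\mC(cS)-\mC(cT).\label{B:s}
\end{align}
\end{subequations}
These are the regions of \cite[Propositions 3 and 4]{SFY}, rewritten by means of $\mC(x/(1+y))=\mC(x+y)-\mC(y)$. The definitions there also admit $a+b+c<1$ and $d+e<1$. This adds no points, since raising $b$ or $e$ lowers none of the bounds.

We need the standard Gaussian random coding bound in the following form.

\begin{lemma}
\label{lem:packing}
Let $\mathbf x,\mathbf z\in\mathbb C^N$ be independent, with i.i.d.\ $\mathcal{CN}(0,P)$ and $\mathcal{CN}(0,\nu)$ entries respectively, and let $\mathbf y=\mathbf x+\mathbf z$. Consider at most $2^{NR}$ vectors $\mathbf x'$, each distributed as $\mathbf x$ and independent of $(\mathbf x,\mathbf z)$. If $R<\mC(P/\nu)$, the probability that some $\mathbf x'$ satisfies $\|\mathbf y-\mathbf x'\|\le\|\mathbf z\|$ vanishes as $N\to\infty$.
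\end{lemma}
\begin{IEEEproof}
Given $(\mathbf x,\mathbf z)$, Markov's inequality bounds the probability for one $\mathbf x'$ by
\begin{equation*}
\mathbb E_{\mathbf x'}\exp\bigg(\frac{\|\mathbf z\|^2-\|\mathbf y-\mathbf x'\|^2}{\nu}\bigg)
=2^{-N\mC(P/\nu)}\exp\bigg(\frac{\|\mathbf z\|^2}{\nu}-\frac{\|\mathbf y\|^2}{P+\nu}\bigg).
\end{equation*}
The last exponent is $o(N)$ in probability by the law of large numbers, so a union bound gives the claim.
\end{IEEEproof}

\begin{proposition}
\label{prop:inner}
Both $\mathcal R_{\rm D2D}$ and $\mathcal R_{\rm UL}$ are contained in $\mathcal C$.
\end{proposition}
\begin{IEEEproof}
We use block Markov coding \cite{CE} with backward decoding \cite{WM} over $K$ blocks of length $N$. In block $t<K$, node 2 has a downlink index $m_t$ of rate $R_2$. Node 1 packs its data into a common index $k_t$ of rate $R_k$, decoded by both receivers, and a private index $\ell_t$ of rate $R_\ell$, decoded by one receiver, which we call its owner. Set $k_0=k_K=\ell_K=m_K=1$.

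For a triple in \eqref{A}, the owner is node 3 and $\ell_t$ carries part of $M_3$. We take
\begin{equation*}
R_k=\min\{R_1+R_3,\ \mC(pS)-\mC(cS)\},\qquad R_\ell=R_1+R_3-R_k,
\end{equation*}
so that $R_\ell\le R_3$ by \eqref{A:1}. For a triple in \eqref{B}, the owner is node 2 and $\ell_t$ carries part of $M_1$. We take
\begin{equation*}
R_\ell=\min\{R_1,\ \mC(cS)\},\qquad R_k=R_1+R_3-R_\ell.
\end{equation*}
These rates meet the conditions in Table \ref{tab:decoding}, for the reasons given in its last column.

\begin{table}[t]
\centering
\caption{Decoding Conditions in Block $t$}
\label{tab:decoding}
\begin{tabular}{|c||c|l|l|l|l|}
\hline
Splitting & Node & Wrong indices & Differing layers & Condition & Implied by\\
\hline\hline
D2D & 2 & $k_t$ & $\mathbf v$ & $R_k\le\mC(pS)-\mC(cS)$ & choice of $R_k$\\
 & 3 & $\ell_t$ only & $\mathbf w$ & $R_\ell\le\mC(cT)$ & \eqref{A:13}\\
 & 3 & $m_t$ only & $\mathbf q$ & $R_2\le\mC(eD)$ & \eqref{A:2}\\
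 & 3 & $\ell_t$ and $m_t$ only & $\mathbf w,\mathbf q$ & $R_\ell+R_2\le\mC(cT+eD)$ & \eqref{A:2}, \eqref{A:s2}\\
 & 3 & at least $k_{t-1}$ & $\mathbf u,\mathbf v,\mathbf w,\mathbf q$ & $R_k+R_\ell+R_2\le\Gamma$ & \eqref{A:s1}\\
\hline
Uplink & 2 & $\ell_t$ only & $\mathbf w$ & $R_\ell\le\mC(cS)$ & choice of $R_\ell$\\
 & 2 & at least $k_t$ & $\mathbf v,\mathbf w$ & $R_k+R_\ell\le\mC(pS)$ & \eqref{B:13}\\
 & 3 & $m_t$ only & $\mathbf q$ & $R_2\le\mC(eD/(1+cT))$ & \eqref{B:2}\\
 & 3 & at least $k_{t-1}$ & $\mathbf u,\mathbf v,\mathbf q$ & $R_k+R_2\le\Gamma-\mC(cT)$ & \eqref{B:23}, \eqref{B:s}\\
\hline
\end{tabular}
\end{table}

For each block, draw independent codebooks $\mathbf u,\mathbf v,\mathbf w,\mathbf q$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. The signals in block $t$ are
\begin{align*}
\mathbf x_1&=\sqrt a\,\mathbf u(k_{t-1})+\sqrt b\,\mathbf v(k_{t-1},k_t)+\sqrt c\,\mathbf w(k_{t-1},k_t,\ell_t),\\
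\mathbf x_2&=\sqrt d\,\mathbf u(k_{t-1})+\sqrt e\,\mathbf q(k_{t-1},m_t).
\end{align*}
Node 2 works forward: it knows $k_{t-1}$ and decodes $k_t$. Node 3 works backward: it knows $k_t$ and decodes $(k_{t-1},m_t)$. The owner decodes $\ell_t$ jointly with these indices, and the other receiver counts $\mathbf w$ as noise. Both use minimum distance decoding. To bound the probability of a first error, we may suppose that the previously decoded indices are the true ones.

Table \ref{tab:decoding} sorts the wrong candidates into classes. Within a class, the layers shared with the true candidate cancel from the distance, and the differing layers are independent copies of the true ones. The listed condition is therefore $R\le\mC(P/\nu)$ in the notation of Lemma \ref{lem:packing}, with $P$ the received power of the differing layers.

Multiply all rates by $1-\eta$, where $0<\eta<1$. Each condition becomes strict unless its left side is zero, in which case its class is empty. Next lower the codebook variance slightly, keeping these conditions strict, and let a transmitter stay silent in any block where its energy would exceed $N$. By Lemma \ref{lem:packing} and the law of large numbers, the probability of an error or a silent block vanishes as $N\to\infty$. The same then holds for some deterministic sequence of codebooks. Finally, let $K\to\infty$ and $\eta\to0$.
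\end{IEEEproof}

\subsection{Converse}

Let $h_0$ be the differential entropy of $\mathcal{CN}(0,1)$. For a code of length $N$ and any side information $A$, define
\begin{equation}
\mh(Y_j|A)=\tfrac1N h(Y_j|A)-h_0.
\end{equation}
This quantity is controlled by the error of any causal predictor of $Y_j$.

\begin{lemma}
\label{lem:predict}
Suppose that for every $n$, $F_n$ is independent of $Z_{jn}$, and $Y_{jn}-F_n-Z_{jn}$ is a function of $(A,Y_j^{n-1})$. Then $\mh(Y_j|A)\le\mC(\mP(F))$.
\end{lemma}
\begin{IEEEproof}
The Gaussian law maximizes entropy for a given second moment, so
\[
h(Y_{jn}|A,Y_j^{n-1})\le h(F_n+Z_{jn})\le h_0+\mC(\mathbb E|F_n|^2).
\]
Average over $n$ and use the concavity of $\mC$.
\end{IEEEproof}

\begin{proposition}
\label{prop:outer}
Let $(R_1,R_2,R_3)\in\mathcal C$ and $R_2'=(R_2-1)^+$. There is a power allocation with $c\min\{S,T\}\le1$ such that
\begin{subequations}
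\label{O}
\begin{align}
R_2'&\le\mC(eD/2),\label{O:2}\\
R_1&\le\mC(pS),\label{O:1}\\
R_1+R_3&\le\mC(pS)+\mC(cT),\label{O:13}\\
R_2'+R_3&\le\Gamma,\label{O:23}\\
R_1+R_2'+R_3&\le\Gamma+\mC(cS),\label{O:s1}\\
R_1+R_2'+R_3&\le\mC(pS)+\mC(cT+eD).\label{O:s2}
\end{align}
\end{subequations}
\end{proposition}
\begin{IEEEproof}
Take a sequence of codes achieving the triple. Since $M$ determines $X_1$ and $(M,Y_2)$ determines $X_2$, we have $\mh(Y_2|M)=\mh(Y_3|Y_2,M)=0$. Hence $h(Y_2,Y_3|M)=2Nh_0$ and $\mh(Y_3|M)\ge0$. Up to terms that vanish as $N\to\infty$, Fano's inequality gives
\begin{subequations}
\label{F}
\begin{align}
R_2&\le\tfrac1N I(M;Y_3|M_1,M_3)\le\mh(Y_3|M_1,M_3),\label{F:2}\\
R_1&\le\tfrac1N I(M;Y_2|M_2)=\mh(Y_2|M_2),\label{F:1}\\
R_1+R_3&\le\tfrac1N I(M;Y_2,Y_3|M_2)=\mh(Y_2|M_2)+\mh(Y_3|Y_2,M_2),\\
R_2+R_3&\le\tfrac1N I(M;Y_3)\le\mh(Y_3),\\
R_1+R_2+R_3&\le\tfrac1N\big[I(M;Y_3)+I(M;Y_2|Y_3,M_2)\big]=\mh(Y_3)+\mh(Y_2|Y_3,M_2),\label{F:s1}\\
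R_1+R_2+R_3&\le\tfrac1N I(M;Y_2,Y_3)=\mh(Y_2|M_2)+\mh(Y_3|Y_2).\label{F:s2}
\end{align}
\end{subequations}
Here the bracket in \eqref{F:s1} is $I(M_2;Y_3)+I(M;Y_2,Y_3|M_2)$ rearranged by the chain rule, and \eqref{F:s2} uses the independence of $Y_2$ and $M_2$.

We now read the allocation off the code. Define
\begin{equation}
\label{rule}
(r,d,e)=
\begin{cases}
\big(\frac1N\sum_n\mathbb E[X_{1n}X_{2n}^*],\,1,\,0\big)&\text{if }R_2\le1,\\
(0,\,0,\,1)&\text{if }R_2>1,
\end{cases}
\end{equation}
so that $|r|\le1$ by the Cauchy-Schwarz inequality, and put
\begin{equation}
a=|r|^2,\qquad p=1-a,\qquad c=\frac{p}{1+p\min\{S,T\}},\qquad b=p-c.
\end{equation}
Then $c\min\{S,T\}\le1$. In both cases of \eqref{rule}, the sequence $E=X_1-rX_2$ has
\[
\mP(E)\le1-2|r|^2+|r|^2=p.
\]
Subtracting multiples of $X_2$ from the two outputs leaves $\sqrt SE+Z_2$ and $\sqrt TE+Z_3$. Estimate $E$ linearly from each of them, with errors
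\begin{align*}
E_2&=E-\frac{p\sqrt S}{1+pS}\big(\sqrt SE+Z_2\big)=\frac{E-p\sqrt SZ_2}{1+pS},\\
E_3&=E-\frac{p\sqrt T}{1+pT}\big(\sqrt TE+Z_3\big)=\frac{E-p\sqrt TZ_3}{1+pT}.
\end{align*}
By construction, $X_{1n}-E_{jn}$ is a function of $(X_{2n},Y_{jn})$. If $r=0$, then $X_{1n}-E_{2n}$ is a function of $Y_{2n}$ alone. Because $(X_{1n},X_{2n})$, $Z_{2n}$, and $Z_{3n}$ are mutually independent,
\[
\mP(E_2)\le\frac{p}{1+pS}\le c,\qquad \mP(E_3)\le\frac{p}{1+pT}\le c.
\]
Recall that $(M_2,Y_2^{n-1})$ determines $X_{2n}$. Lemma \ref{lem:predict}, with $F$ as indicated, thus gives
\begin{subequations}
\label{H}
\begin{align}
\mh(Y_3|M_1,M_3)&\le\mC(D), & F&=\sqrt DX_2,\\
\mh(Y_2|M_2)&\le\mC(pS), & F&=\sqrt SE,\\
\mh(Y_3|Y_2,M_2)&\le\mC(cT), & F&=\sqrt TE_2,\\
\mh(Y_2|Y_3,M_2)&\le\mC(cS), & F&=\sqrt SE_3,\\
\mh(Y_3)&\le\Gamma+e, & F&=\sqrt TX_1+\sqrt DX_2,\label{H:3}\\
\mh(Y_3|Y_2)&\le\mC(cT+D)+1\ \text{ if }e=1, & F&=\sqrt TE_2+\sqrt DX_2.\label{H:32}
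\end{align}
\end{subequations}
In \eqref{H:3} we use $\mP(F)\le T+D+2|r|\sqrt{TD}$ if $e=0$, and $\mP(F)\le2(T+D)$ if $e=1$. In \eqref{H:32} we use $\mP(F)\le2(cT+D)$.

Substitute \eqref{H} into \eqref{F}, and let $N\to\infty$ along a subsequence on which $a$ converges. If $e=1$, then $R_2'=R_2-1$ and we obtain \eqref{O} line by line. If $e=0$, then $R_2'=0$ and we obtain \eqref{O:1}--\eqref{O:s1}, while \eqref{O:2} is trivial and \eqref{O:s2} repeats \eqref{O:13}.
\end{IEEEproof}

\begin{remark}
Inequality \eqref{F:s1} plays the part of the sum-rate bound of \cite{SFY}. For the network without D2D, a bound of this type appears earlier in \cite[Theorem 1]{BS}. The rule \eqref{rule} has a simple meaning. Coherent transmission gains at most one bit. If $R_2>1$, the downlink message can pay for giving up this gain. If $R_2\le1$, that message may be dropped, and the BS is free to recover the gain in full.
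\end{remark}

\subsection{Capacity Region to Within One Bit}

We measure the gap as in \cite[Definition 1]{SFY}.

\begin{definition}
\label{def:gap}
An achievable region is within one bit of $\mathcal C$ if it contains $\big((R_1-1)^+,(R_2-1)^+,(R_3-1)^+\big)$ whenever $(R_1,R_2,R_3)\in\mathcal C$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $\mathcal R=\mathcal R_{\rm D2D}$ if $|g_{31}|\ge|g_{21}|$, and $\mathcal R=\mathcal R_{\rm UL}$ if $|g_{31}|<|g_{21}|$. For every $(R_1,R_2,R_3)\in\mathcal C$, the achievable region $\mathcal R$ contains a triple $(R_1',R_2',R_3')$, no larger in any coordinate, with
\begin{equation}
\label{pertx}
R_1'+R_3'=(R_1+R_3-1)^+,\qquad R_2'=(R_2-1)^+.
\end{equation}
In particular, $\mathcal R$ is within one bit of $\mathcal C$, and so is the general inner bound of \cite[Theorem 3]{SFY}.
\end{theorem}
\begin{IEEEproof}
Use the allocation of Proposition \ref{prop:outer}.
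\begin{itemize}
\item If $T\ge S$, let $i=1$ and $\Delta=\mC(cS)$. The right sides of \eqref{A:1}--\eqref{A:s2} are exactly those of \eqref{O:1}, \eqref{O:13}, \eqref{O:s1}, \eqref{O:s2}, each lowered by $\Delta$.
\item If $T<S$, let $i=3$ and $\Delta=\mC(cT)$. The right sides of \eqref{B:13}--\eqref{B:s} are exactly those of \eqref{O:13}, \eqref{O:23}, \eqref{O:s1}, each lowered by $\Delta$.
\end{itemize}
Since $c\min\{S,T\}\le1$, we have $\Delta\le1$, and \eqref{O:2} shows that $R_2'$ obeys the remaining constraint, \eqref{A:2} or \eqref{B:2}. When the first and third rates are zero, that constraint implies all the others, because $c\le p$ and $\mC(cT+eD)\le\Gamma$. So $(0,R_2',0)$ satisfies every constraint.

Set $R_i'=(R_i-1)^+$ and let \eqref{pertx} determine the other rate of node 1. That rate lies between zero and its original value, as $(x-1)^+$ is nondecreasing with slope at most one. In each constraint listed above, node 1 contributes $x=R_i$ or $x=R_1+R_3$. With downlink rate $R_2'$, the constraint holds when $x$ is replaced by $x-1$, because $\Delta\le1$. It also holds when $x$ is replaced by $0$. Hence it holds for $(x-1)^+$, which is the contribution of the primed rates. This proves $(R_1',R_2',R_3')\in\mathcal R$.

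No rate has increased, so by \eqref{pertx} none has dropped by more than one. As $\mathcal R$ is closed under lowering rates, it is within one bit of $\mathcal C$. The general inner bound contains $\mathcal R$, by the substitution recorded in the Appendix.
\end{IEEEproof}

\begin{remark}
The comparison in \cite[Appendix C]{SFY} fixes one allocation per channel and allows a constraint on $j$ rates to fall short by $j$ bits. This suffices when all rates are at least one, but a smaller rate cannot give up a full bit. For example, let $(S,T,D)=(4,1,1)$. The triple $(0,0,2)$ satisfies \eqref{B} with $(a,b,c,d,e)=(\frac14,\frac34,0,1,0)$, so it is achievable. The allocation used in \cite{SFY} for this channel has $c=e=1$. Under it, \eqref{B:23} requires $R_3\le\log_2\frac32$, which excludes $(0,0,1)$. Letting the allocation depend on the rate triple, as in \eqref{rule}, closes this gap in the argument and confirms the theorem as stated there.
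\end{remark}

The result for the network without D2D \cite[Theorem 7]{SFY} is a special case. The inner bound used there is the convex hull of the region below.

\begin{corollary}
\label{cor:nod2d}
If $(R_1,R_2)$ is achievable without a D2D message, then $\big((R_1-1)^+,(R_2-1)^+\big)$ lies in the section $R_3=0$ of $\mathcal R_{\rm UL}$.
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm:main} to $(R_1,R_2,0)$. If $T\ge S$, note that a triple with $R_3=0$ satisfying \eqref{A} also satisfies \eqref{B} once $(b,c)$ is replaced by $(p,0)$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

This paper proves the one-bit capacity approximation for the scalar Gaussian FD cellular network by letting the converse select the power allocation. The loss has two sources. The BS gives up at most one bit by choosing between its own message and coherent transmission. The uplink user gives up at most one bit because the weaker receiver treats the private layer as noise. Each message therefore loses at most one bit, and the sum rate at most two.

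\appendix[Containment in the General Inner Bound]

The inner bound of \cite[Theorem 3]{SFY} is the convex hull of the triples satisfying
\begin{gather*}
R_1\le\mu_3,\qquad R_2\le\min\{\mu_5,\ \mu_2+\mu_6-\mu_1\},\qquad R_1+R_3\le\mu_3+\mu_4-\mu_1,\\
R_2+R_3\le\mu_7,\qquad R_1+R_2+R_3\le\min\{\mu_2+\mu_7,\ \mu_3+\mu_6\}-\mu_1,
\end{gather*}
with the $\mu_j$ defined in the table below. The joint distribution must obey the power limits and $\mu_1\le\mu_2+\mu_4$, and $X_2$ must be independent of $(V,W_1,W_3,X_1)$ given $U$. Take independent $\mathcal{CN}(0,1)$ variables $U,V,W,Q$, and let $X_1=\sqrt aU+\sqrt bV+\sqrt cW$ and $X_2=\sqrt dU+\sqrt eQ$. The two choices of $(W_1,W_3)$ made in \cite{SFY} give the following values.
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & $(W_1,W_3)=(\emptyset,X_1)$ & $(W_1,W_3)=(X_1,\emptyset)$\\
\hline\hline
$\mu_1=I(W_1;W_3|U,V)$ & $0$ & $0$\\
$\mu_2=I(W_1;Y_2|U,V,X_2)$ & $0$ & $\mC(cS)$\\
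$\mu_3=I(V,W_1;Y_2|U,X_2)$ & $\mC(pS)-\mC(cS)$ & $\mC(pS)$\\
$\mu_4=I(W_3;Y_3|U,V,X_2)$ & $\mC(cT)$ & $0$\\
$\mu_5=I(X_2;Y_3|U,V,W_3)$ & $\mC(eD)$ & $\mC(eD/(1+cT))$\\
$\mu_6=I(W_3,X_2;Y_3|U,V)$ & $\mC(cT+eD)$ & $\mC(eD/(1+cT))$\\
$\mu_7=I(U,V,W_3,X_2;Y_3)$ & $\Gamma$ & $\Gamma-\mC(cT)$\\
\hline
\end{tabular}
\end{center}
For the first choice, the inequalities follow from \eqref{A}. For the second, they follow from \eqref{B}, the bound $\mu_3+\mu_6$ being the sum of \eqref{B:2} and \eqref{B:13}. So the general inner bound contains both $\mathcal R_{\rm D2D}$ and $\mathcal R_{\rm UL}$. The achievability of its other points is a separate result of \cite{SFY} and plays no part in the gap.

\end{document}
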